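\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathpazo}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator*{\E}{E}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A Short Proof of the Sharp Tail Bound for Expander Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mark some of the vertices of an expander graph, and count how often a random walk visits them.
In 2017, Rao and Regev proved a sharp bound on the moment generating function of this count,
allowing the marks to be fractional and to change at every step.
We derive their theorem in full from the triangle inequality and Cauchy--Schwarz,
by following the textbook proof for independent samples.
\end{abstract}

\section{Introduction}

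Fix a finite regular undirected graph with vertex set $V$ and normalized adjacency matrix $A$.
Its expansion is measured by the operator norm
\[
\lambda = \|A-J\| \; ,
\]
where $J$ is the $V \times V$ matrix with $1/|V|$ in every entry.
Let $Y_1,\ldots,Y_n$ be a simple random walk on the graph with $Y_1$ uniform.
Given functions $f_1,\ldots,f_n : V \to [0,1]$ with averages $\mu_1,\ldots,\mu_n$, put
\[
S_n = f_1(Y_1)+\cdots+f_n(Y_n)
\qquad\text{and}\qquad
\Phi = \E[S_n] = \mu_1+\cdots+\mu_n \; .
\]

Suppose first that $\lambda=0$, so that the $Y_i$ are independent.
For $\alpha>1$, the usual proof of the Chernoff bound sets $h_i=\alpha^{f_i}-1$ and observes that
\begin{equation}\label{eq:indep}
\E[\alpha^{S_n}] = \prod_{i=1}^n \bigl(1+\E[h_i]\bigr)
\le \exp\Bigl(\sum_{i=1}^n \E[h_i]\Bigr) \le \exp\bigl((\alpha-1)\Phi\bigr) \; .
\end{equation}
The purpose of this note is to show that the same calculation, with one added estimate,
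proves the main theorem of Rao and Regev.

\begin{theorem}[{\cite[Theorem 1.1]{RR17}}]\label{thm:main}
For every graph and all functions as above, and every $1<\alpha<1/\lambda$,
\[
\E[\alpha^{S_n}] \le \exp\biggl((\alpha-1)\,\Phi\cdot\frac{1-\lambda}{1-\alpha\lambda}\biggr) \; .
\]
\end{theorem}

Their tail bound follows from Markov's inequality, with $\alpha$ chosen so that
$1-\alpha\lambda=(1-\lambda)/\sqrt{t\lambda}$.

\begin{corollary}[{\cite[Corollary 1.2]{RR17}}]
If $0<\lambda<1$ and $t>1/\lambda$, then
\[
\Pr[S_n\ge t\Phi] \le
\biggl(\frac1\lambda-\frac{1-\lambda}{\lambda\sqrt{t\lambda}}\biggr)^{-t\Phi}
\exp\biggl(\frac{1-\lambda}{\lambda}\bigl(\sqrt{t\lambda}-1\bigr)\Phi\biggr) \; .
\]
\end{corollary}

The idea is that the product formula in Eq.~\eqref{eq:indep} remains exact for a walk
if $\E[h_i]$ is replaced by $\E[h_ip_i]$. Here $p_i$ is the density of $Y_i$ after
\emph{tilting}, i.e., after reweighting each walk in proportion to $\alpha^{S_{i-1}}$.
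Tilting at most multiplies the distance from uniform by $\alpha$ and adds $\|h_i\|_2$ to it,
while a step of the walk contracts it by a factor $\lambda$.
Since $\alpha\lambda<1$, old errors die out.

\paragraph{Related Work.}
Chernoff bounds for expander walks go back to Gillman~\cite{Gil98},
whose proof, like that of Lezaud~\cite{Lez98}, uses perturbation theory.
We know of two earlier routes to Theorem~\ref{thm:main}.
The original one~\cite{RR17} bounds each degree-$k$ monomial in the $f_i(Y_i)$ by a sum of
$2^{k-1}$ terms, handles unequal $\mu_i$ by an inequality for polynomials,
assembles the moments of $S_n$ using Stirling numbers, and sums the resulting triple series.

The second route compares $A$ with $Q=\lambda I+(1-\lambda)J$.
It is due to Le\'on and Perron~\cite{LP04}, was extended to unequal functions by
Fan, Jiang, and Sun~\cite{FJS21}, and takes its shortest form that we know of in a recent paper of
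Kachaiev~\cite{Kac26}.
That argument writes $A=Q^{1/2}KQ^{1/2}$ with $\|K\|\le1$, and so reduces the problem to the norms of
rank-one perturbations of diagonal matrices. It bounds each norm by a resolvent criterion,
and uses convexity to turn the criterion into a quadratic inequality for a proposed bound $r$.
Kachaiev's goal is Hoeffding's inequality, but one can also obtain Theorem~\ref{thm:main} this way, by checking
that $r=1+\mu_i(\alpha-1)(1-\lambda)/(1-\alpha\lambda)$ satisfies the quadratic inequality.
The proof below has no comparison chain, factorization, or resolvent, and it does not have to
estimate the norm of any perturbed matrix.
Nor does the constant have to be known in advance, since it comes out of one linear inequality.

In technique, we are closest to Healy~\cite{Hea08} and to
Chung, Lam, Liu, and Mitzenmacher~\cite{CLLM12}, who track the components of the tilted vector
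parallel and orthogonal to the constants. Our one-step estimate, Eq.~\eqref{eq:step},
is a normalized form of theirs. They go on to bound the orthogonal component uniformly in time.
Their constants are not sharp, Healy's bound does not improve when the $\mu_i$ are small,
and that of~\cite{CLLM12} assumes equal $\mu_i$.
What we add is to take the Euclidean norm \emph{over time}, which handles arbitrary $\mu_i$ and
preserves the sharp constant.
The normalization and the product formula in Eq.~\eqref{eq:product} are standard for
Feynman--Kac models~\cite{DM04}.

\subsection{Sharpness}

As explained in~\cite[Section 1.2]{RR17}, the bound is approached as $n\to\infty$ when
$A=\lambda I+(1-\lambda)J$ and every $f_i$ is the indicator of the same set of density $\Phi/n$.
This example also suggests why such basic inequalities suffice.
(The remark is informal and is not used below.)
After an initial stretch, $p_i-1$ is close to $\frac{\lambda}{1-\alpha\lambda}h_i$.
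The vectors to which we apply the triangle inequality and Cauchy--Schwarz are then nearly parallel,
so almost nothing is lost.

\section{Preliminaries}

We identify functions on $V$ with vectors, multiply them pointwise, and write $\one$ for the constant
function $1$. For such a function $u$, let $\E[u]$ be its average and let $\|u\|_2=\E[u^2]^{1/2}$.
Thus $Ju=\E[u]\one$. The matrix $A$ is symmetric and stochastic, so it preserves averages and
$(A-J)\one=0$.

From now on we fix $\alpha>1$ with $\alpha\lambda<1$, and let
\[
h_i=\alpha^{f_i}-\one
\qquad\text{and}\qquad
H=\Bigl(\sum_{i=1}^n\|h_i\|_2^2\Bigr)^{1/2} \; .
\]
Convexity of $x\mapsto\alpha^x$ on $[0,1]$ gives $0\le h_i\le(\alpha-1)f_i$. Since $f_i^2\le f_i$, we get
\begin{equation}\label{eq:h}
\sum_{i=1}^n\E[h_i]\le(\alpha-1)\Phi
\qquad\text{and}\qquad
H^2\le(\alpha-1)^2\Phi \; .
\end{equation}

\section{Bounding the tilted densities}

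Starting from $p_1=\one$, define for $i=1,\ldots,n$,
\begin{equation}\label{eq:def}
z_i=\E[\alpha^{f_i}p_i]
\qquad\text{and}\qquad
p_{i+1}=\frac{A(\alpha^{f_i}p_i)}{z_i} \; .
\end{equation}
By induction, each $p_i$ is positive with average $1$, and hence $z_i=1+\E[h_ip_i]\ge1$.
The next lemma is the only place where expansion is used.

\begin{lemma}\label{lem:close}
The quantity $\Delta=\bigl(\sum_{i=1}^n\|p_i-\one\|_2^2\bigr)^{1/2}$ satisfies
$\Delta\le\lambda H/(1-\alpha\lambda)$.
\end{lemma}

\begin{proof}
Since $J(\alpha^{f_i}p_i)=z_i\one$ and $(A-J)\one=0$,
\[
z_i\,(p_{i+1}-\one)
=(A-J)(\alpha^{f_i}p_i-\one)
=(A-J)\bigl(\alpha^{f_i}(p_i-\one)+h_i\bigr) \; .
\]
Taking norms, and using $z_i\ge1$ and $0<\alpha^{f_i}\le\alpha$,
\begin{equation}\label{eq:step}
\|p_{i+1}-\one\|_2\le\alpha\lambda\,\|p_i-\one\|_2+\lambda\,\|h_i\|_2 \; .
\end{equation}
Now take the Euclidean norm of each side over $i=1,\ldots,n$.
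On the left we get at least $\Delta$, because $p_1=\one$.
On the right we get at most $\alpha\lambda\Delta+\lambda H$, by the triangle inequality.
Hence $(1-\alpha\lambda)\Delta\le\lambda H$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

It remains to repeat the calculation in Eq.~\eqref{eq:indep} with the densities $p_i$ inserted.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D_i$ be the diagonal matrix with diagonal $\alpha^{f_i}$.
Writing the expectation as a sum over walks, and then using Eq.~\eqref{eq:def},
\begin{equation}\label{eq:product}
\E[\alpha^{S_n}]
=\E[AD_n\cdots AD_1\one]
=\E[z_1\cdots z_n\,p_{n+1}]
=\prod_{i=1}^n\bigl(1+\E[h_ip_i]\bigr) \; .
\end{equation}
By $\log(1+x)\le x$ and Cauchy--Schwarz,
\[
\log\E[\alpha^{S_n}]
\le\sum_{i=1}^n\E[h_i]+\sum_{i=1}^n\E[h_i(p_i-\one)]
\le\sum_{i=1}^n\E[h_i]+H\Delta \; .
\]
By Lemma~\ref{lem:close} and Eq.~\eqref{eq:h}, the right-hand side is at most
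\[
(\alpha-1)\Phi+\frac{\lambda(\alpha-1)^2\Phi}{1-\alpha\lambda}
=(\alpha-1)\,\Phi\cdot\frac{1-\lambda}{1-\alpha\lambda} \; . \qedhere
\]
\end{proof}

The argument gives slightly more than the theorem. If we omit the step $f_i^2\le f_i$ in
Eq.~\eqref{eq:h}, we obtain
\[
\log\E[\alpha^{S_n}]\le(\alpha-1)\Phi+\frac{\lambda(\alpha-1)^2}{1-\alpha\lambda}\sum_{i=1}^n\E[f_i^2] \; ,
\]
which is strictly stronger whenever $\lambda>0$ and some $f_i$ takes a value other than $0$ and $1$.

\end{document}
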